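# Covert Communication via Channel State Information with No Key at All

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive-rate covert communication over a state-dependent channel when the terminals share no key, not even one of negligible rate. With causal or non-causal channel state information (CSI) at both terminals, we give a single-letter capacity formula for arbitrary encoders. It can exceed the deterministic-encoder formula of ZivariFard, Bloch and Nosratinia by an unbounded factor.

With CSI at the transmitter only, we prove three results. First, a single-letter condition decides whether a key of negligible rate is useless or, on channels with non-degenerate noise, indispensable. Second, masking the input with a function of past states gives a positive rate under an explicit spectral condition, which is also necessary on such channels when covertness is measured by $\chi^2$-divergence. Third, we determine the capacity of a family of channels on which the earlier bounds fail. In one instance the earlier lower bounds are $0$, the earlier upper bounds are at least $1/2$, and the capacity is $1/3$.

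## I. Introduction

A transmission is covert if a warden cannot distinguish its observation from the one produced by an innocent input symbol. Over most discrete memoryless channels, only $O(\sqrt n)$ bits can be sent covertly in $n$ uses [2], [3]. Lee *et al.* [4] showed that CSI at the transmitter can make the rate positive, and found the capacity when the terminals share a long key.

ZivariFard, Bloch and Nosratinia [1] asked what remains without that key. For deterministic encoders with CSI at both terminals they gave a capacity formula. For CSI at the transmitter alone they gave lower and upper bounds. Their block-Markov schemes start from a shared key of negligible rate.

Subsequent work treats action-dependent states, again with such a key [5], and quantum channels [6]. With non-causal CSI at both ends, [6] also has exact results for covert key generation and for degraded classical channels. For channels without state, [7] finds the closure of the message–key rate region with randomized encoders. Taking the closure hides the difference between a small key and no key.

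This paper improves the results of [1] in four ways.

1. Theorem 1 extends the capacity formula for CSI at both terminals to arbitrary encoders, and needs no initial key.
2. Theorem 2 determines when an initial key can be removed, for every form of CSI.
3. Theorem 3 gives a new sufficient condition for a positive rate, and shows that it is exact under $\chi^2$ covertness.
4. Theorem 4 and Proposition 2 determine capacities when the receiver sees the state only intermittently. Proposition 2 uses deterministic encoders and no key, so it shows that neither the lower nor the upper bounds of [1] are tight in that paper's own model.

Theorems 2 and 3 use a mild noise hypothesis in their converse parts. We do not determine the capacity of every channel with CSI at the transmitter only.

Several tools are borrowed. Channel prefixing and the sum identity come from [8], and are applied to covertness in [7]. The resolvability computation follows [9]. Padding an input with a correlated source goes back to [10], [11], and the tensorization of $\chi^2$ quantities to [12]. Lemma 2 is a form of the strong Fano inequality of [14].

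## II. Preliminaries

Alphabets are finite, logarithms are to base 2, and $h$ is the binary entropy. We write $\chi^2(P\|Q)=\sum P^2/Q-1$.

The state is i.i.d. with law $Q_S$, the channel is $W_{Y,Z|X,S}$, and $x_0$ is the innocent symbol. The receiver observes $Y$ and the warden observes $Z$. Their laws under $x_0$ are $P_0$ and $Q_0$. Both $Q_S$ and $Q_0$ have full support. For a measure $p$ on $\mathcal X\times\mathcal S$, the induced measures on the state and the outputs are $p_S,p_Y,p_Z$.

The message and the shared key are independent uniform bit strings. The input $X_i$ depends on them, on private randomness, and on $S^n$, $S^i$ or $S^{i-1}$. These are the non-causal (NC), causal (C) and strictly causal (SC) cases. A rate is achievable if
$$P_e^{(n)}\to0,\qquad D(P_{Z^n}\|Q_0^{\otimes n})\to0 .$$

Let $C$ be the capacity with **no key**, and $C^+$ the capacity with a key of $o(n)$ bits. CSI at the receiver (TR) is the special case in which the receiver's output is $(Y,S)$. In converse proofs, $M$ denotes the message and key together, and $R_n=H(M)/n$. Fano's inequality shows that $M$ has equivocation $o(n)$ at the receiver.

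A law $p$ on $\mathcal X\times\mathcal S$ is *admissible* if $p_S=Q_S$ and $p_Z=Q_0$. In the SC case we also require $p=p_X\times Q_S$. The admissible laws form a polytope $\mathcal P$ containing the innocent law. Fix $P^*\in\mathcal P$ of maximal support, and call that support $\Omega$. We use three conditions.

- **(Sig)** Under $P^*$, $I(X;Y|S)>0$ in the NC and C cases, and $I(X;Y)>0$ in the SC case.
- **(Adv)** Some law $p$ on $\Omega$ has $D(p_Y\|P_0)>D(p_Z\|Q_0)$.
- **(Adv$_\chi$)** Some law $p$ on $\Omega$ has $\chi^2(p_Y\|P_0)>\chi^2(p_Z\|Q_0)$.

The channel is *regular* if some function $L=\ell(S)$, possibly constant, is determined by the receiver's output and satisfies one of the following.

- **(R1)** The supports of $W_{Y|X,S}(\cdot|x,s)$ and $W_{Z|X,S}(\cdot|x,s)$ depend on $(x,s)$ only through $\ell(s)$.
- **(R2)** $\Omega=\mathcal X\times\mathcal S$, and for each $l$ some output $y_l$ has positive probability under every $(x,s)$ with $\ell(s)=l$.

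Every channel with positive transition probabilities is regular. It stays regular if the state is given to the receiver, or to both the receiver and the warden.

**Lemma 1 (Han-type inequality).** *Let $Q$ be a product law on $n$ coordinates, and let $A$ be a random set with $\mathbb P(i\in A)\le a$ for every $i$. For every law $P$,*
$$\mathbb E\,D(P_A\|Q_A)\le aD(P\|Q).$$

*Proof.* Expand both sides by the chain rule. By convexity, the $i$th term can only increase when it is conditioned on all earlier coordinates. ∎

Two consequences will be used, with $A$ independent of the other variables.

- If the $K_i$ are independent, then $I(K_A;F|A)\le aI(K^n;F)$.
- If $Z^n$ is binary and $\mathbb P(i\in A)=b$ for all $i$, then $H(Z_A|M,A)\ge bH(Z^n|M)$.

**Lemma 2 (Strong Fano inequality).** *Suppose that, given any value of $(M,X^n,S^n)$, the outputs $Y_i$ are independent and a fixed decoder is correct with probability at least $1/2$. Then $H(M|Y^n)\le(1+|\mathcal Y|\log e)\sqrt n$.*

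*Proof.* Let $P=\prod P_i$, $0<\tau<1$ and $\mathsf T=\bigotimes_i\big((1-\tau)\mathrm{Id}+\tau\mathbb E_{P_i}\big)$. Reverse hypercontractivity [13], [14] states that
$$\mathbb E_P\log \mathsf Tf\ge\tau^{-1}\log\mathbb E_Pf^\tau\qquad(f\ge0).$$
Let $D_m$ be the decoding set of $m$, and put $f_m(y)=\sum_{y'\in D_m}\tau^{d_H(y,y')}$, where $d_H$ is the Hamming distance. Then $\mathsf T1_{D_m}\le f_m$ for every $P$. Hence $\mathbb E\log f_M(Y^n)\ge-1/\tau$.

Also $\sum_mf_m\le(1+|\mathcal Y|\tau)^n$. Using $f_m/\sum_{m'}f_{m'}$ as a trial posterior gives $H(M|Y^n)\le1/\tau+n|\mathcal Y|\tau\log e$. Take $\tau=n^{-1/2}$. ∎

**Lemma 3.** *(Adv) holds if and only if, under some admissible law, there is a finite variable $V$ with $V-(X,S)-(Y,Z)$ and $I(V;Y)>I(V;Z)$.*

*Proof.* Given $V$, average $D(p_Y\|P_0)-D(p_Z\|Q_0)$ over the laws $p=P_{X,S|V=v}$. The average is at least $I(V;Y)-I(V;Z)$, so (Adv) holds.

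Conversely, assume (Adv). If some $P\in\mathcal P$ has $P_Y\ne P_0$, let $V$ choose between $P$ and the innocent law. Then $I(V;Y)>0=I(V;Z)$. Otherwise $P^*_Y=P_0$. Let $V$ choose $p$ with small probability $\epsilon$, and $(P^*-\epsilon p)/(1-\epsilon)$ otherwise. Then
$$I(V;Y)-I(V;Z)=\epsilon\big[D(p_Y\|P_0)-D(p_Z\|Q_0)\big]+O(\epsilon^2)>0 .\qquad∎$$

## III. Channel State Information at the Transmitter and the Receiver

**Theorem 1.** *Let $\mathcal D$ be the set of laws $Q_SP_{U,X|S}W_{Y,Z|X,S}$ with $|\mathcal U|\le|\mathcal X||\mathcal S|+1$ and*
$$P_Z=Q_0,\qquad H(S|Z)\ge I(U;Z|S)-I(U;Y|S).$$
*For every channel,*
$$C^+_{\rm NC\text{-}TR}=C^+_{\rm C\text{-}TR}=\max_{\mathcal D}I(U;Y|S).$$
*The keyless capacities $C_{\rm NC\text{-}TR}$ and $C_{\rm C\text{-}TR}$ have this value if (Adv) holds for the output $(Y,S)$. In particular they do if $H(S|Z)>0$ under some admissible law. If (Adv) fails and the channel is regular, they are zero.*

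The formula is proved in Appendix A. The statements about $C$ follow from Theorem 2 and from Lemma 3 with $V=S$.

**Remark 1 (Comparison).** Taking $U=X$ and a strict inequality gives the formula of [1, Theorem 1]. Proposition 1 shows that private randomness can improve on it by an unbounded factor. The non-causal achievability can also be derived from the bounds in [1], [4]. What is new is the converse for general channels and the causal scheme with no key. That scheme also removes the initial key from [1, Theorems 2 and 3] while keeping the encoder deterministic.

## IV. Channel State Information Only at the Transmitter

Theorems 2 and 3 hold separately in the NC, C and SC cases. They include CSI at the receiver as a special case.

### A. The Role of an Initial Key

**Theorem 2.**
1. *If (Adv) holds, then $C=C^+$.*
2. *If (Adv) fails and the channel is regular, then $C=0$. This remains true if $D(P_{Z^n}\|Q_0^{\otimes n})$ is only required to stay bounded.*

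The proof is in Appendix B.

**Remark 2 (Interpretation).** On a regular channel, a key of negligible rate either adds nothing or is responsible for the entire capacity. For example, let $Y=Z=X\oplus S\oplus N$, where $S$ is a fair bit and $N\sim\mathrm{Bern}(q)$ with $0<q<1/2$. With causal or non-causal CSI, $C^+=1-h(q)$ but $C=0$. Thus [1, Corollaries 1 and 2], which give $1-h(q)$ here, need the small key.

Some noise hypothesis is necessary. For $q=0$, (Adv) still fails, but $C=1$.

### B. A Criterion for Positive Rate

**Theorem 3.**
1. *If (Sig) and (Adv$_\chi$) hold, then $C>0$. Moreover, a positive rate is achievable with no key and with $\chi^2(P_{Z^n}\|Q_0^{\otimes n})\to0$.*
2. *If the channel is regular, and a positive rate is achievable with no key and with $\chi^2(P_{Z^n}\|Q_0^{\otimes n})$ bounded, then (Sig) and (Adv$_\chi$) hold.*

The proof is in Appendix C.

**Remark 3 (Interpretation).** The two conditions are decoupled. Any ability to signal can be combined with any $\chi^2$ advantage, however weak either one is. The scheme pads the input with a bit computed from past states and inputs, and the receiver never learns that bit reliably. The conditions can be checked by linear programming and a comparison of two quadratic forms.

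### C. Intermittent State Observation at the Receiver

Let the state be a pair $(S,K)$, where $K$ is uniform on $\mathbb Z_k$, independent of $S$, and does not affect $W_{Y,Z|X,S}$. The receiver observes $(Y,S,B)$. Here $B=K$ with probability $a$, and $B$ is an erasure otherwise, independently of everything else.

**Theorem 4.** *Put $\rho=(1-a)I(U;Y|S)+aI(X;Y|S)$. Let $\Phi(a)$ be the maximum of $\rho$ over the laws $Q_SP_{U,X|S}W_{Y,Z|X,S}$ with $|\mathcal U|\le|\mathcal X||\mathcal S|+1$ and*
$$P_Z=Q_0,\qquad H(S|Z)\ge I(U;Z|S)-\rho .$$
*Then*
$$\Phi(a)-\eta\le C^+_{\rm C}\le C^+_{\rm NC}\le\Phi(a),\qquad \eta=\frac{(|\mathcal X|-1)\log|\mathcal X|}{k}.$$
*One may take $\eta=0$ if $a=0$, or if an optimal $P_{X|U,S}$ has entries in $k^{-1}\mathbb Z$. If $S$ is constant, the lower bound also holds for $C^+_{\rm SC}$. If $a>0$ and $k\ge2$, then $C=C^+$.*

The proof is in Appendix A. The last statement follows from Theorem 2 and Lemma 3 with $V=K$. The case $a=0$ is the formula of Theorem 1.

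## V. Examples

In both examples $\mathcal X=\{0,1,x_0\}$. The warden sees $Z=X$ if $X\in\{0,1\}$, and a fresh fair bit if $X=x_0$.

### A. Binary Symmetric Receiver

Let $Y=Z\oplus N$ with $N\sim\mathrm{Bern}(q)$ and $0<q<1/2$. The state is known at both terminals and does not affect the channel.

**Proposition 1.** *Over such channels, the ratio of $C_{\rm NC\text{-}TR}$ to the formula of [1, Theorem 1] is unbounded.*

*Proof.* Put $\theta=\mathbb P(X\ne x_0)$. Then $I(X,S;Z)=\theta$ and $I(X;Y|S)\le\theta(1-h(q))$. The constraint in [1] therefore forces $\theta h(q)<H(S)$, and the rate there is at most $H(S)(1-h(q))/h(q)$.

In Theorem 1, let $U$ be a fair bit independent of $S$, and let $X$ equal $U$ with probability $(1+u)/2$ and $1-U$ otherwise. As $u\to0$,
$$I(U;Z)\sim\frac{u^2}{2\ln2},\qquad I(U;Y)\sim\frac{(1-2q)^2u^2}{2\ln2}.$$
Choose $u$ so that the difference equals $H(S)$. As $H(S)\to0$, the rate is asymptotic to $H(S)(1-2q)^2/(4q(1-q))$. Now let $q\to0$, and use $h(q)/q\to\infty$. ∎

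### B. Switching Receiver

Let $S$ be a fair bit. At each time, independently of everything else, the receiver is shown $Z$ with probability $b\in(0,1)$, is shown $S$ with probability $a$, and is shown both with probability $c$. It knows what it is being shown.

**Proposition 2.** *For this channel,*
$$C=C^+=\frac{\kappa}{1-b+\kappa},\qquad \kappa=\begin{cases}ab&\text{(SC)},\\ \max\{ab,c\}&\text{(C and NC)}.\end{cases}$$
*Deterministic encoders achieve the capacity.*

*Proof of achievability.* Draw codewords with i.i.d. symbols $(\Theta_i,V_i)$, where $\Theta_i\sim\mathrm{Bern}(\theta)$ and $V_i$ is an independent fair bit. Send $x_0$ once, and then send $X_i=V_i\oplus\Theta_iS_{i-1}$. With causal CSI and $c>ab$, use the pad $S_i$ in place of $S_{i-1}$.

The warden's channel from $(\Theta,V)$ is memoryless with mutual information $1-\theta$. Hence the code is covert if $R>1-\theta$ [9].

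The receiver can check $V_i$ if it sees $Z_i$ and either $\Theta_i=0$ or it also sees the pad. The fraction of checkable positions converges in probability to $\gamma=(1-\theta)b+\theta\kappa$. The decoder accepts a codeword that has at least $n(\gamma-\epsilon)$ checkable positions and passes every check. An independent codeword is accepted with probability at most $2^{-n(\gamma-\epsilon)}$, so $R<\gamma$ suffices.

For $0<R<\kappa/(1-b+\kappa)$, both conditions hold with $\theta$ slightly above $1-R$.

*Proof of the converse.* Let $A$ and $B$ be the sets of times at which $Z$ and $S$ are shown. We claim that
$$H(Z_A,S_B|M,A,B)\ge an+(b-\kappa)H(Z^n|M).\tag{1}$$
Covertness gives $H(Z^n|M)\ge n(1-R_n)-o(n)$, and $H(Z_A,S_B|A,B)\le(a+b)n$. Fano's inequality and (1) then give $R_n\le b-(b-\kappa)(1-R_n)+o(1)$, which is the required bound. It remains to prove (1).

*NC case, $c\ge ab$.* Given $A$, each time lies in $B$ with probability at most $c/b$. Two applications of Lemma 1 give
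$$H(Z_A|S_B,M,A,B)\ge(1-c/b)H(Z_A|M,A)\ge(b-c)H(Z^n|M).$$
Add $H(S_B|M,A,B)=an$.

*NC case, $c<ab$.* Fix $a$, $b$ and the law of $(M,S^n,Z^n)$, and increase $c$ at one time $i$. The derivative of the left side of (1) is minus a conditional mutual information between $Z_i$ and $S_i$. So the left side is non-increasing in $c$, and the bound for $c=ab$ applies.

*SC case.* The bit $S_i$ is independent of $(M,Y^{i-1},Z_i)$. Hence the left side of (1) equals
$$an+b\sum_iH(Z_i|M,Y^{i-1})\ge an+b\sum_iH(Z_i|M,Z^{i-1},S_B,B)=an+bH(Z^n|M,S_B,B).$$
By Lemma 1, the last entropy is at least $(1-a)H(Z^n|M)$. ∎

**Remark 4 (Comparison with earlier bounds).** Each lower bound in [1, Theorems 4, 5, 7, 8, 10, 11] is at most
$$\sup\{I(T;Y)-I(T;S):\ T-(X,S)-(Y,Z),\ I(T;Y)\ge I(T;Z)\}.\tag{2}$$
To see this, let $T$ collect the auxiliary variables, together with $X$ in the strictly causal bounds. The keyless cases of the bounds in [4], [6] have the same form.

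If $c=0$, then $a+b\le1$ and $I(T;Y)=aI(T;S)+bI(T;Z)$. The constraint in (2) forces $I(T;Z)\le I(T;S)$, so (2) is zero. The upper bounds [1, Theorems 6, 9, 12] are at least $b$, as a constant $V$ and a uniform binary input show.

For $a=b=1/2$ and $c=0$, the earlier bounds therefore leave the whole interval $[0,1/2]$ open. The capacity is $1/3$ for all three forms of CSI.

## VI. Conclusion

With causal or non-causal CSI at both terminals, the keyless covert capacity is now determined for arbitrary encoders on every channel that is regular or satisfies (Adv). With CSI at the transmitter only, the earlier lower bounds can vanish where the capacity is positive. On regular channels, positivity under $\chi^2$ covertness has an exact single-letter test.

Under relative-entropy covertness, we have shown for regular channels only that
$$\text{(Sig) and (Adv}_\chi)\ \Longrightarrow\ C>0\ \Longrightarrow\ \text{(Sig) and (Adv)}.$$
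We do not close this gap in general, and we do not treat irregular channels on which (Adv) fails.

## Appendix A: Proof of Theorems 1 and 4

### A. Achievability Proof

**Lemma 4 (Tree code).** *Let $S$ be known causally at the encoder and known at the decoder. Fix $P_{T|S}$ and a memoryless channel from $(T,S)$ to $(Y,Z)$ with $P_Z=Q_0$. A rate $R>0$ is achievable with key rate $r\ge0$ if*
$$R<I(T;Y|S),\qquad R+r>I(T;Z|S)-H(S|Z).$$

*Codebook Generation and Encoding:* For each of the $N\approx2^{n(R+r)}$ message–key pairs $m$ and each prefix $s^i$, draw a label $t(m,s^i)\sim P_{T|S}(\cdot|s_i)$ independently. At time $i$, send $t(M,S^i)$.

*Decoding and Error Probability Analysis:* Given $S^n$ and the key, the codewords of different messages are independent with law $\prod_iP_{T|S}(\cdot|S_i)$. The packing lemma gives reliability for $R<I(T;Y|S)$.

*Covert Analysis:* Put
$$\xi_i=\log\frac{Q_S(S_i)P_{Z|T,S}(Z_i|T_i,S_i)}{Q_0(Z_i)}.$$
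These variables are i.i.d. and bounded, with mean $I(T;Z|S)-H(S|Z)$.

Condition on $M$, $S^n$, the transmitted labels and $Z^n$. Average $P_{Z^n}(Z^n)/Q_0^{\otimes n}(Z^n)$ over the remaining labels. Roots other than $M$ contribute at most $1$. Paths from $M$ that agree with $S^n$ in exactly their first $i$ steps contribute at most $N^{-1}2^{\xi_1+\dots+\xi_i}$. By Jensen's inequality,
$$\mathbb E\,D(P_{Z^n}\|Q_0^{\otimes n})\le\mathbb E\log\Big(1+\frac1N\sum_{i=0}^n2^{\xi_1+\dots+\xi_i}\Big).$$
Since $R+r>\max\{0,\mathbb E\xi_1\}$, Hoeffding's inequality shows that the second term inside the logarithm is exponentially small, except with exponentially small probability. The logarithm is always $O(n)$, so the bound tends to zero. Markov's inequality yields one code that is both reliable and covert. ∎

If $T$ is independent of $S$, the labels may be indexed by $s^{i-1}$. This multiplies each term of the sum by at most $1/\min_zQ_0(z)$. Taking $T=X$ and $r=0$ proves the last claim of Remark 1.

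For $a=0$, apply Lemma 4 with $T=U$, and let $r\to0$ slowly.

For $a>0$, fix a feasible law and write
$$y_U=I(U;Y|S),\qquad z_U=I(U;Z|S),\qquad I_X=I(X;Y|S).$$
Note that $y_U\le\rho\le I_X$. Let $U_\theta$ equal $U$ with probability $\theta$ and a dummy symbol otherwise, using an independent coin. This multiplies $y_U$ and $z_U$ by $\theta$.

If $I_X\le\eta$, there is nothing to prove. Otherwise put $\theta=1-\eta/I_X$ and $T=(U_\theta,V)$, where $V$ is independent and uniform on $\mathbb Z_k$.

After one innocent symbol, generate $X_i$ by evaluating the quantile function of $P_{X|U_\theta,S}$ at
$$\big((V_i+K_{i-1}\bmod k)+\zeta_i\big)/k,$$
where $\zeta_i$ is private and uniform on $[0,1)$. The channel from $(T_i,S_i)$ to $((Y_i,B_{i-1}),Z_i)$ is memoryless.

The variables $(U_\theta,S,X,Y,Z)$ have the intended law. They are independent of $V$, and also independent of $K$. Given $(U_\theta,S)$, the value of $V+K$ determines $X$ except for at most $|\mathcal X|-1$ of its $k$ values. Hence $I(T;Y|K,S)\ge I_X-\eta$, and
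$$I(T;Y,B|S)\ge(1-a)\theta y_U+a(I_X-\eta)=\theta\rho,$$
$$I(T;Z|S)=\theta z_U\le\theta\rho+H(S|Z).$$
Lemma 4 with $r\to0$ achieves $\theta\rho\ge\rho-\eta$.

If the entries of $P_{X|U,S}$ lie in $k^{-1}\mathbb Z$, then $V+K$ always determines $X$, and we take $\theta=1$. If $S$ is constant, the encoder is strictly causal.

### B. Converse Proof

Let $G$ be uniform on $\{1,\dots,n\}$, and put
$$(X,S,Y,Z)=(X_G,S_G,Y_G,Z_G),\qquad U=(G,M,S^n,Y^{G-1},Z_{G+1}^n).$$
Then $U-(X,S)-(Y,Z)$ is a Markov chain, $U$ determines $S$, and $P_Z\to Q_0$. Let $y=I(M;Y^n|S^n)/n$. Fano's inequality and Lemma 1 give
$$\begin{aligned}nR_n-o(n)&\le I(M;Y^n|B^n,S^n)\le ny+I(B^n;Y^n|M,S^n)\\&\le ny+aI(K^n;Y^n|M,S^n)\le n\big[(1-a)y+aI_X\big].\end{aligned}\tag{3}$$
The last step uses $I(M,K^n;Y^n|S^n)\le nI_X$.

Next, $ny\le nH(Y|S)-H(Y^n|M,S^n)$. We bound the last entropy in two ways. First, $H(Y^n|M,S^n)\ge nH(Y|U)$, so $y\le y_U$. Second, the sum identity [8] gives
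$$H(Y^n|M,S^n)=nH(Y|U)-nH(Z|U)+H(Z^n|M,S^n),$$
while covertness gives
$$H(Z^n|M,S^n)\ge nH(Z)-nR_n-nH(S)-o(n).$$
Combining these,
$$y+z_U-y_U\le R_n+H(S|Z)+o(1).\tag{4}$$

The support lemma reduces $\mathcal U$ to $|\mathcal X||\mathcal S|+1$ letters while preserving $P_{X,S}$, $H(Y|U,S)$ and $H(Z|U,S)$. Pass to a convergent subsequence, with $R_n\to R$. In the limit $P_Z=Q_0$, and (3) and (4) hold without error terms.

If $z_U\le y_U$, the limiting law is feasible, and $R\le\rho$.

Otherwise, choose $\theta\in[0,1]$ with $\theta y_U=y$. By (4),
$$\theta z_U=y+\theta(z_U-y_U)\le R+H(S|Z).$$
By (3), the value of $\rho$ for $U_\theta$ is at least $R$. So $U_\theta$ is feasible after another use of the support lemma. In both cases $R\le\Phi(a)$. ∎

## Appendix B: Proof of Theorem 2

### A. Achievability Proof

Take codes of length $n$ and rate $R>0$ that use keys of $j_n=o(n)$ bits. Choose an admissible law and $V$ as in Lemma 3. Fix $\nu$ with $H(V|Y)<\nu<H(V|Z)$. For small $\gamma>0$, put $n_1=\lfloor\gamma n\rfloor$ and $d=\lfloor\nu n_1\rfloor$.

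*Codebook Generation:* Draw a uniformly random function $F:\mathcal V^{n_1}\to\{0,1\}^d$.

*Encoding:* During the first $n_1$ uses, generate the inputs independently from the admissible law. Then generate $V^{n_1}$ from the inputs and states. This respects the causality constraint, and $Z^{n_1}$ has law exactly $Q_0^{\otimes n_1}$.

Next, run the given code. Its key is the first $j_n$ bits of $F(V^{n_1})$. Its message consists of the other $d-j_n$ bits, followed by the true message.

*Covert Analysis:* Since $\nu<H(V|Z)$, the privacy amplification lemma [15, Ch. 17] applies. On average over $F$, the pair $(F(V^{n_1}),Z^{n_1})$ is exponentially close in total variation to a uniform string paired with an independent $Z^{n_1}$.

Hence the warden's whole observation is within an exponentially small distance $\delta$ of $Q_0^{\otimes n_1}\times P_{Z^n}$, where $P_{Z^n}$ is the output law of the given code. By continuity of entropy and the full support of $Q_0$, the two divergences from $Q_0^{\otimes(n_1+n)}$ differ by at most $O(n\delta)+h(\delta)\to0$.

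*Decoding and Error Probability Analysis:* Run the given decoder with every possible key. Each key, followed by the first $d-j_n$ decoded bits, forms a string of length $d$. This gives a list of $2^{j_n}$ strings. Select the key whose string equals $F(v)$ for some $v$ jointly typical with $Y^{n_1}$.

With high probability the true key decodes correctly and passes this test. A wrong key can pass only through some $v\ne V^{n_1}$. Given $V^{n_1}$ and $Y^{n_1}$, the list depends on $F$ only through $F(V^{n_1})$. So a wrong key passes with probability at most
$$2^{n_1(H(V|Y)+\epsilon)+j_n-d}\to0 .$$

Markov's inequality yields one $F$ that is both reliable and covert. The new rate is at least $(R-\gamma\nu)/(1+\gamma)$. Let $\gamma\to0$. ∎

### B. Converse Proof

Take keyless codes with $P_e\to0$ and bounded divergence. Write $\omega_i=(X_i,S_i)$, and let $N$ be the number of $i$ with $\omega_i\notin\Omega$.

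*Step 1: Conditioning.* The time-averaged law $\bar p$ of the $\omega_i$ satisfies all the linear constraints defining $\mathcal P$, except possibly $\bar p_Z=Q_0$. By convexity and Pinsker's inequality, it violates that constraint by $O(n^{-1/2})$. The distance to a non-empty polytope is at most a constant times the largest violation of its constraints [16]. Hence $\mathbb EN=O(\sqrt n)$.

Let $\mathcal G$ be the event that $N\le4\mathbb EN$ and that the error probability given $(M,\omega^n)$ is at most $\sqrt{P_e}$. For large $n$, $\mathbb P(\mathcal G)\ge1/2$. From now on we work under the conditional law $\tilde P=P(\cdot|\mathcal G)$.

The event $\mathcal G$ depends only on $(M,\omega^n)$, so the channel is still memoryless. We have $\tilde P\le2P$, and therefore
$$H(M|L^n)\ge nR_n-1,\qquad D(\tilde P_{Z^n}\|Q_0^{\otimes n})=O(1).\tag{5}$$
The first bound follows from $D(\tilde P_{M,L^n}\|P_M\times P_{L^n})\le1$. The second follows from $\mathbb P(\mathcal G)D(\tilde P_{Z^n}\|Q_0^{\otimes n})\le D(P_{Z^n}\|Q_0^{\otimes n})+1$.

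*Step 2: The receiver's output is nearly innocent.* We show that
$$D(\tilde P_{Y^n}\|P_0^{\otimes n})=O(\sqrt n).\tag{6}$$
Put $\Delta(p)=D(p_Y\|P_0)-D(p_Z\|Q_0)$. Since (Adv) fails, $\Delta\le0$ for laws on $\Omega$.

There is a constant $\sigma$ such that $\Delta(p)\le\sigma p(\Omega^c)$ for every law $p$ concentrated on one value of $L$. Under (R2) this is immediate. Under (R1), the output probabilities on their common supports are bounded away from zero, so $\Delta$ is Lipschitz on such laws. The bound then follows by moving the mass of each $(x,s)\notin\Omega$ to $(x_0,s)\in\Omega$.

Let $p_i$ be the law of $\omega_i$ given $(L^n,Y^{i-1},Z_{i+1}^n)$. Replace $Z_i$ by $Y_i$ one coordinate at a time. The chain rule gives
$$\mathbb E\,D(\tilde P_{Y^n|L^n}\|P_0^{\otimes n})-\mathbb E\,D(\tilde P_{Z^n|L^n}\|Q_0^{\otimes n})=\sum_i\mathbb E\,\Delta(p_i)\le\sigma\,\mathbb EN .$$
The first term equals $H(L^n)+D(\tilde P_{Y^n}\|P_0^{\otimes n})$, because $Y^n$ determines $L^n$. The second is at most $H(L^n)+O(1)$ by (5). This proves (6).

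*Step 3: A small degradation.* Regularity provides, for each $l$, an output $y_l$ that is possible under every $(x,s)$ with $\ell(s)=l$. Fix $\lambda>0$ and put $t=\lambda/\sqrt n$. Form $Y'^n$ by replacing each $Y_i$ with $y_{L_i}$, independently with probability $t$.

Let $w$ be the least positive transition probability of $W_{Y|X,S}$. Given $\omega^n$, the likelihood ratio of $Y'^n$ to $Y^n$ has second moment at most $(1+t^2/w)^n\le e^{\lambda^2/w}$. By the Cauchy–Schwarz inequality, the original decoder applied to $Y'^n$ errs with probability at most
$$\big(\sqrt{P_e}\,e^{\lambda^2/w}\big)^{1/2}\to0,$$
uniformly over $(M,\omega^n)$. Lemma 2 then gives $H(M|Y'^n)=O(\sqrt n)$ for large $n$, with a constant that does not depend on $\lambda$.

Given $L^n$, the sequence $Y'^n$ is a function of the unreplaced outputs and their positions. Apply Lemma 1 with the reference law $\prod_iP_0(\cdot|L_i)$:
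$$\begin{aligned}I(M;Y'^n|L^n)&\le(1-t)\,\mathbb E\,D\Big(\tilde P_{Y^n|M,L^n}\Big\|\prod_iP_0(\cdot|L_i)\Big)\\&\le(1-t)\big[H(M|L^n)+D(\tilde P_{Y^n}\|P_0^{\otimes n})\big].\end{aligned}$$
The left side is at least $H(M|L^n)-O(\sqrt n)$. With (6), this gives $tH(M|L^n)\le c'\sqrt n$, where $c'$ does not depend on $\lambda$. By (5), $\limsup R_n\le c'/\lambda$. Let $\lambda\to\infty$. ∎

## Appendix C: Proof of Theorem 3

### A. Achievability Proof

Suppose first that some $P\in\mathcal P$ has $P_Y\ne P_0$. Signalling between $P$ and the innocent law gives a binary-input channel of positive capacity whose warden output is exactly $Q_0$ for both inputs. This proves the claim in that case.

Otherwise $P^*_Y=P_0$. All expectations below are under $P^*$. Take $p$ from (Adv$_\chi$), and put $f=\epsilon(p/P^*-1)$ on $\Omega$, with $\epsilon$ small enough that $|f|\le1$. Then
$$\alpha:=\mathbb E\big[\mathbb E[f|Y]^2\big]=\epsilon^2\chi^2(p_Y\|P_0)\ >\ \beta:=\mathbb E\big[\mathbb E[f|Z]^2\big]=\epsilon^2\chi^2(p_Z\|Q_0).$$

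By (Sig), there is a function $g$ on $\Omega$ with
$$|g|\le1,\qquad\mathbb E[g|S]=0,\qquad\mu:=\mathbb E\big[\mathbb E[g|Y]^2\big]>0 .$$
In the NC and C cases, take a small multiple of $1_{(x,s)}/P^*(x,s)-1_{(x',s)}/P^*(x',s)$, where the two pairs induce different laws of $Y$. In the SC case, take a small multiple of $1_x/P^*_X(x)-1_{x'}/P^*_X(x')$, which depends on $X$ only.

*Encoding:* A symbol $T\in\{\pm1\}$ is sent over $k+1$ uses. Draw the first $k$ inputs from $P^*_{X|S}$, and the last one from
$$P^*_{X|S}(x|s)\Big(1+T\,g(x,s)\prod_{i=1}^kf(X_i,S_i)\Big).$$
This is a probability law because $\mathbb E[g|S]=0$. It is causal, and in the SC case it is strictly causal.

The outputs of one block have laws $P_0^{\otimes(k+1)}(1+TF_Y)$ and $Q_0^{\otimes(k+1)}(1+TF_Z)$. Here
$$F_Y=\mathbb E[g|Y_{k+1}]\prod_{i=1}^k\mathbb E[f|Y_i],$$
and $F_Z$ is defined in the same way. Thus $\mathbb EF_Y^2=\mu\alpha^k$ and $\mathbb EF_Z^2\le\beta^k$.

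*Decoding and Error Probability Analysis:* Use a random code with i.i.d. uniform symbols $T$ over $n'$ blocks, at $R'$ bits per block. Since $1-h((1-u)/2)\ge u^2/2$, we have $I(T;Y^{k+1})\ge\mu\alpha^k/2$. The code is reliable if $R'<\mu\alpha^k/2$.

*Covert Analysis:* The codewords are independent, so the expected $\chi^2$-divergence at the warden is at most $2^{-n'R'}(1+\beta^k)^{n'}$. It vanishes if $R'>\log(1+\beta^k)$.

Since $\alpha>\beta$, both conditions hold for large $k$ and some $R'>0$. Finally, $D\le\log(1+\chi^2)$, so $C>0$. ∎

### B. Converse Proof

Bounded $\chi^2$-divergence implies bounded relative entropy. Every limit point of the time-averaged input law is therefore admissible.

At such a limit point the rate is at most $I(X;Y|S)$. In the SC case it is at most $I(X;Y)$, because $S_i$ is independent of $(M,Y^{i-1},X_i)$. If (Sig) fails, the relevant quantity vanishes on all of $\mathcal P$. So (Sig) is necessary, for relative-entropy covertness as well.

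Now suppose that (Adv$_\chi$) fails. Steps 1 and 3 of Appendix B did not use the failure of (Adv), so it suffices to prove (6).

For $u\in\mathbb R^\Omega$, define the quadratic forms
$$\Gamma_Y(u)=\sum_y\frac{u_Y(y)^2}{P_0(y)},\qquad\Gamma_Z(u)=\sum_z\frac{u_Z(z)^2}{Q_0(z)}.$$
Taking $p=P^*$ shows that $P^*_Y=P_0$. Taking $p=P^*+\epsilon u$ shows that $\Gamma_Y(u)\le\Gamma_Z(u)$ whenever $\sum u=0$. Adding $cP^*$ to such a $u$ increases both forms by $c^2$, so the inequality holds for every $u$.

Tensor powers preserve the order of positive semidefinite forms. Therefore every law $v$ on $\Omega^n$ satisfies
$$\chi^2(v_{Y^n}\|P_0^{\otimes n})\le\chi^2(v_{Z^n}\|Q_0^{\otimes n}).$$

Let $v$ be the law of $\omega^n$ under $\tilde P$ after each $\omega_i\notin\Omega$ is replaced by $(x_0,S_i)$. Under (R2) nothing changes. Under (R1), only $O(\sqrt n)$ coordinates change, so every output probability changes by a factor $2^{\pm O(\sqrt n)}$. Using $\tilde P\le2P$, we obtain
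$$1+\chi^2(\tilde P_{Y^n}\|P_0^{\otimes n})\le2^{O(\sqrt n)}\big(1+\chi^2(P_{Z^n}\|Q_0^{\otimes n})\big)=2^{O(\sqrt n)}.$$
Taking logarithms gives (6), so the rate is zero. ∎
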